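\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\mf{{\mathbb{F}}}
\def\pauli{{\mathcal{P}}}
\def\prim{{\mathcal{Q}}}
\def\tr{{\mathrm{Tr}}}
\def\sgn{{\mathrm{sgn}}}

\begin{document}
\title{Vector coinvariants of a Pauli group and\\
Noether numbers of multiplicity free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-qubit Pauli group, of order $64$, is shown to have Noether number $10$
in characteristic zero, whereas the invariants of each of its multiplicity free
modules are generated in degree at most $9$. This settles a question of
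Cziszter, Domokos and Sz\"oll\H osi. The coinvariant algebras of one, two and
three copies of its natural module have top degrees $7$, $8$ and $9$, so a
problem of Kohls and Sezer has a negative solution. The top degree grows from
one copy to two in every odd characteristic as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $W$ a finite dimensional $G$-module. The base
field is $\mc$ everywhere except in Section~\ref{sec:fields}. Write $S(W)$ for
the symmetric algebra of $W$, and $\beta(G,W)$ for the least $d$ such that the
algebra of invariants $S(W)^G$ is generated in degree $\leq d$. The
{\it Noether number} $\beta(G)$ is the maximum of $\beta(G,W)$ over all $W$; it
is at most $|G|$ by \cite{noether}. The homogeneous invariants of positive
degree generate the {\it Hilbert ideal} $I(W)$ of $S(W)$, and we denote by
$b(G,W)$ the top degree of the {\it coinvariant algebra} $S(W)/I(W)$.
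Averaging over the group gives the standard inequality
\begin{equation}\label{eq:betab}
\beta(G,W)\leq b(G,W)+1.
\end{equation}

We consider two open problems on the effect of repeated direct summands on these
numbers. By Weyl's theorem on polarizations \cite{weyl}, the Noether number is
attained on the regular representation, see \cite{schmid}. Cziszter, Domokos and
Sz\"oll\H osi \cite[Section 4.1]{cds} found that for many groups, including all
groups of order less than $32$, it is already attained on a
{\it multiplicity free} module, that is, on a direct sum of pairwise
non-isomorphic irreducible modules. They left open whether this holds for every
finite group. The second problem concerns the direct sum $W^m$ of $m$ copies of
$W$. Kohls and Sezer \cite[Section 4]{kohls-sezer} asked for a proof or a
disproof of the equality
\begin{equation}\label{eq:ks}
b(G,W^m)=b(G,W)\qquad (m=1,2,\ldots)
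\end{equation}
when $|G|$ is invertible in the base field. The cases known so far are recalled
in Remark~\ref{rem:earlier}.

We show that both statements are false, and that the same group
$G\subset GL(4,\mc)$ of order $64$ refutes them. By Theorem~\ref{thm:noether}
we have $\beta(G)=10$, while the maximum of $\beta(G,W)$ over the multiplicity
free modules is $9$. By Theorem~\ref{thm:coinv}, for the irreducible module
$V=\mc^4$ the sequence $b(G,V^m)$ is $7,8,9,9,\ldots$.

The proofs need no computer calculation. We pass to multilinear invariants,
where the indecomposable ones are detected by a single operator identity
(Section~\ref{sec:primitive}). In degree ten this identity forces them to
transform by the sign character of a group $S_6$ of outer automorphisms of $G$
(Section~\ref{sec:pauli}). This in turn restricts their behaviour under
permutations of the arguments (Section~\ref{sec:symmetry}), and the symmetry
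types that occur in a multiplicity free module are excluded.

\section{Primitive tensors}\label{sec:primitive}

In this section $G$ is any finite group, and every $G$-module is endowed with an
invariant hermitian inner product. Consider a tensor product
$T=W_1\otimes\cdots\otimes W_d$ of $d\geq 1$ modules. For a subset $J$ of
$[d]=\{1,\ldots,d\}$ and $g\in G$, let $g_J$ be the operator on $T$ acting as
$g$ on the factors indexed by $J$ and as the identity on the others. Then
$$\pi_J=\frac{1}{|G|}\sum_{g\in G}g_J$$
is an orthogonal projection commuting with the diagonal action of $G$. For
$t\in T^G$ we have $g_Jt=(g^{-1})_{[d]\setminus J}\,t$, hence
\begin{equation}\label{eq:complement}
\pi_Jt=\pi_{[d]\setminus J}\,t .
\end{equation}
Call $t\in T^G$ {\it primitive} (of degree $d$) if $\pi_Jt=0$ for all non-empty
proper subsets $J$ of $[d]$.

Let $W=U_1\oplus\cdots\oplus U_m$ with irreducible summands $U_j$. This
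decomposition defines a multigrading on $S(W)$. For a non-zero multidegree
$\alpha=(\alpha_1,\ldots,\alpha_m)$ put
$$T^{\alpha}=U_1^{\otimes\alpha_1}\otimes\cdots\otimes U_m^{\otimes\alpha_m},
\qquad S_{\alpha}=S_{\alpha_1}\times\cdots\times S_{\alpha_m}.$$
The Young subgroup $S_{\alpha}$ acts unitarily on $T^{\alpha}$ by permuting the
factors. An invariant is {\it decomposable} if it lies in $(S(W)^G_+)^2$, and
{\it indecomposable} otherwise.

\begin{proposition}\label{prop:dictionary}
\begin{itemize}
\item[(i)] The component $S(W)_{\alpha}$ contains an indecomposable invariant if
and only if $T^{\alpha}$ contains a non-zero primitive tensor fixed by
$S_{\alpha}$.
\item[(ii)] We have $S(W)_{\alpha}\not\subseteq I(W)$ if and only if for some
irreducible module $U$ the space $T^{\alpha}\otimes U$ contains a non-zero
primitive tensor fixed by $S_{\alpha}$.
\end{itemize}
\end{proposition}

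\begin{proof}
Put $d=\sum\alpha_j$. The multiplication map $\mu:T^{\alpha}\to S(W)_{\alpha}$
is $G$-equivariant, it is constant on $S_{\alpha}$-orbits, and it maps the
space of $S_{\alpha}$-fixed tensors isomorphically onto $S(W)_{\alpha}$. So for
$S_{\alpha}$-stable subspaces $L\subseteq L'$ we have $\mu(L)\neq\mu(L')$
exactly when the orthogonal complement of $L$ in $L'$ contains a non-zero
$S_{\alpha}$-fixed tensor.

(i) Take $L'=(T^{\alpha})^G$ and $L=\sum\pi_J(L')$, where $J$ runs over the
non-empty proper subsets of $[d]$. By (\ref{eq:complement}), $\pi_J(L')$ is the
tensor product of the invariants in the factors from $J$ with the invariants in
the remaining factors. Thus $\mu(L')=S(W)^G_{\alpha}$, and $\mu(L)$ is the space
of decomposable invariants of multidegree $\alpha$. The orthogonal complement of
$L$ in $L'$ is the space of primitive tensors.

(ii) Take $L'=T^{\alpha}$ and $L=\sum_{J\neq\emptyset}\pi_J(T^{\alpha})$. Then
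$\mu(L)=I(W)_{\alpha}$, and $L^{\perp}=\bigcap_{J\neq\emptyset}\ker(\pi_J)$.
The $S_{\alpha}$-fixed tensors in $L^{\perp}$ form a $G$-module $H$, and
$H\neq 0$ if and only if $(H\otimes U)^G\neq 0$ for some irreducible $U$. By
(\ref{eq:complement}), an invariant in $T^{\alpha}\otimes U$ is primitive as
soon as it is annihilated by the $\pi_J$ with $\emptyset\neq J\subseteq[d]$.
Therefore $(H\otimes U)^G$ is the space of $S_{\alpha}$-fixed primitive tensors
in $T^{\alpha}\otimes U$.
\end{proof}

Define the following operator on $T=W_1\otimes\cdots\otimes W_d$:
$$\Omega=\sum_{g\in G}(1+g)\otimes\cdots\otimes(1+g).$$

\begin{lemma}\label{lemma:omega}
A unit vector $t\in T^G$ is primitive if and only if
$\langle\Omega t,t\rangle=2|G|$.
\end{lemma}

\begin{proof}
Expanding the tensor product we get $\Omega=|G|\sum_{J\subseteq[d]}\pi_J$, so
$\langle\Omega t,t\rangle=|G|\sum_J\|\pi_Jt\|^2$. Each of the subsets
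$\emptyset$ and $[d]$ contributes $1$ to the last sum.
\end{proof}

\begin{remark} {\rm The passage to multilinear invariants is classical, see
\cite{weyl}. Proposition~\ref{prop:dictionary} (ii) is a tensor form of
\cite[Lemma 3.1]{cd-davenport}, where an indecomposable invariant is obtained
from a non-zero coinvariant by adjoining an irreducible summand. An expansion
over subsets, combined with summation over the group, also occurs in the proof
of the non-modular Noether bound due to Fogarty \cite{fogarty} and Benson.}
\end{remark}

\section{The Pauli group of order $64$}\label{sec:pauli}

Consider the Pauli matrices
$$\sigma_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and let $\pauli$ be the set of the $15$ operators $\sigma_j\otimes\sigma_l$,
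$(j,l)\neq(0,0)$, on $V=\mc^2\otimes\mc^2$. They are hermitian with eigenvalues
$1,1,-1,-1$, and any two of them commute or anticommute. The set
$\pauli\cup\{1\}$ is an orthogonal basis of ${\mathrm{End}}(V)$ with respect to
the trace form. From now on
$$G=\{\pm 1,\pm i\}\cup\{\pm P,\pm iP\mid P\in\pauli\}\subset SU(4).$$
The center of $G$ is $Z=\{\pm 1,\pm i\}$, its commutator subgroup is
$\{\pm 1\}$, and $G/\{\pm 1\}\cong\mf_2^5$. The modules $V$ and $V^*$ are
irreducible, and they are distinguished by the action of $i$. Since
$64=32+4^2+4^2$, the other irreducible modules are the $32$ one-dimensional
ones.

The commutator defines a non-degenerate alternating form on
$E=G/Z\cong\mf_2^4$, and $\pauli$ maps bijectively onto $E\setminus\{0\}$.
Recall the isomorphism $S_6\cong Sp(E)$: identify $E$ with the space of even
subsets of a six-element set modulo complementation, the form being the parity
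of the intersection. The $15$ transpositions then act as the $15$ symplectic
transvections. For $P\in\pauli$ set
$$R_P=\frac{1+iP}{\sqrt 2}=\exp(\pi iP/4)\in SU(4),$$
and denote by $\Gamma$ the group generated by the $R_P$.

\begin{lemma}\label{lemma:clifford}
\begin{itemize}
\item[(i)] The group $G$ is a normal subgroup of $\Gamma$, and conjugation
induces an isomorphism $\Gamma/G\cong Sp(E)\cong S_6$, sending the $R_P$ to the
$15$ transpositions.
\item[(ii)] The $\Gamma$-modules $V^{\otimes 4}$ and $(V^*)^{\otimes 4}$ are
isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $R_P^2=iP$. Taking $P=\sigma_1\otimes\sigma_0$ and
$Q=\sigma_0\otimes\sigma_1$ we see that $\Gamma$ contains
$(iP)(iQ)(iPQ)^{-1}=i$, so $G\subseteq\Gamma$. For arbitrary $P,Q\in\pauli$ the
operator $R_PQR_P^{-1}$ equals $Q$ if $P$ and $Q$ commute, and $iPQ$ otherwise.
Thus $R_P$ normalizes $G$ and induces on $E$ the transvection along the class of
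$P$. Hence $\Gamma\to Sp(E)$ is onto, and its kernel contains $G$. Conjugation
by an element $\gamma$ of the kernel multiplies the elements of $G$ by a
character of $E$. As the form on $E$ is non-degenerate, this automorphism is
conjugation by some $g\in G$. Then $g^{-1}\gamma$ is a scalar matrix of
determinant $1$, so it belongs to $Z$.

(ii) It suffices to show that $\tr(\gamma)^4$ is real for all
$\gamma\in\Gamma$. The number $|\tr(\gamma)|^2$ is the trace of conjugation by
$\gamma$ on ${\mathrm{End}}(V)$. Computed in the basis $\pauli\cup\{1\}$, it is
the sum of the values of a character of the subgroup of $E$ fixed by $\gamma$.
So it is zero or a power of $2$. If $\gamma$ is a product of $n$ generators
$R_P$, then $z=2^{n/2}\tr(\gamma)$ is a Gaussian integer whose norm is zero or a
power of $2$. Therefore $z=0$ or $z=i^l(1+i)^j$, and $z^4$ is real.
\end{proof}

\begin{proposition}\label{prop:nolinear}
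If a tensor product of $d\geq 10$ irreducible $G$-modules contains a non-zero
primitive tensor, then none of the factors is one-dimensional.
\end{proposition}

\begin{proof}
Let $t$ be a primitive unit vector, let $\chi_1,\ldots,\chi_r$ be the characters
of the one-dimensional factors, and put $k=d-r$. Suppose $r\geq 1$. If the
product of the $\chi_j$ over a set $J$ of positions is trivial, then $\pi_J$ is
the identity, so $J$ is empty or $J=[d]$. Any six elements of the character
group $\mf_2^5$ are dependent. Since $d\geq 10$, it follows that $r\leq 5$ and
that $\chi_1,\ldots,\chi_r$ are independent. Their common kernel $N$ has order
$2^{6-r}$ and contains $-1$. Moreover, $k$ is even, because $-1$ fixes $t$.

Write $B(g)$ for the operator acting as $1+g$ on each of the $k$
four-dimensional factors. The product $\prod_j(1+\chi_j(g))$ equals $2^r$ on $N$
and vanishes elsewhere, so by Lemma~\ref{lemma:omega}
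$$2|N|=\sum_{g\in N}\langle B(g)t,t\rangle.$$
Set $x=2^{k/2}$. We have $B(1)=x^2$. If $g^2=1$, then $B(g)$ is positive
semidefinite. If $g^2=-1$, then $B(g)/x$ is unitary. Squaring is a quadratic
form on the $\mf_2$-space $N/\{\pm 1\}$, and by Warning's theorem a quadratic
form over $\mf_2$ vanishes on at least a quarter of the vectors. So at most
$3|N|/4$ elements of $N$ have square $-1$, and we obtain
\begin{equation}\label{eq:x}
x^2\leq|N|\,(2+3x/4).
\end{equation}
Recall that $k$ is even and $k\geq 10-r$. For $r=1,2,3$ this gives
$x\geq\max\{|N|,16\}$, whereas (\ref{eq:x}) and $|N|\leq x$ imply $x\leq 8$.
For $r=4,5$ we have $x\geq 8$ and $|N|\leq 4$, which again contradicts
(\ref{eq:x}).
\end{proof}

Write $T(a,b)=V^{\otimes a}\otimes(V^*)^{\otimes b}$, and denote by $\prim(a,b)$
the space of primitive tensors in it. The group $\Gamma$ acts diagonally on
$T(a,b)$, and this action commutes with all the $\pi_J$, since $\Gamma$
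normalizes $G$. Thus $\prim(a,b)$ is a module over $\Gamma/G\cong S_6$. Call
$t\in T(a,b)$ {\it skew} if $R_Pt=-t$ for all $P\in\pauli$. Equivalently, $t$ is
$G$-invariant and transforms by the sign character of $\Gamma/G$.

\begin{proposition}\label{prop:skew}
\begin{itemize}
\item[(i)] If $a+b\geq 10$ and $\prim(a,b)\neq 0$, then $a+b=10$, the difference
$a-b$ is divisible by $4$, and all elements of $\prim(a,b)$ are skew.
\item[(ii)] Every skew tensor in $T(5,5)$ or in $T(9,1)$ is primitive.
\end{itemize}
\end{proposition}

\begin{proof}
Let $t\in T(a,b)^G$ be a unit vector. As $i$ fixes $t$, the number $\delta=a-b$
is divisible by $4$, and $a+b$ is even. Put $x=2^{(a+b)/2}$ and
$\varepsilon=(-1)^{\delta/4}$. We list the summands $B(g)$ of $\Omega$. For the
central elements,
$$B(1)=x^2,\qquad B(-1)=0,\qquad B(\pm i)=(1\pm i)^a(1\mp i)^b=\varepsilon x.$$
For $g=\pm P$ we have $B(g)=x^2\Pi_g$, where $\Pi_g$ is the orthogonal
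projection onto the tensor product of the fixed spaces of $g$ in the factors.
For $g=\pm iP$ the operator $1+g$ on $V$ is $\sqrt 2R_P^{\pm 1}$. The
corresponding operator on $V^*$ is the transpose of
$1+g^{-1}=\sqrt 2R_P^{\mp 1}$, that is, $\sqrt 2$ times the action of
$R_P^{\pm 1}$ on $V^*$. Hence $B(\pm iP)=xR_P^{\pm 1}$ on $T(a,b)$. Note that
$R_P^{-1}t=R_Pt$, since $R_P^2\in G$. Writing $\Theta$ for the sum of the $15$
operators $R_P$ on $T(a,b)$, we arrive at
\begin{equation}\label{eq:main}
\langle\Omega t,t\rangle=x^2+2x\bigl(\varepsilon+\langle\Theta t,t\rangle\bigr)
+x^2\sum_{P\in\pauli}\bigl(\|\Pi_Pt\|^2+\|\Pi_{-P}t\|^2\bigr).
\end{equation}

(i) If $t$ is primitive, then the left hand side is $128$. Since
$\varepsilon+\langle\Theta t,t\rangle\geq-16$, we get $x(x-32)\leq 128$, which
excludes $x\geq 64$. So $a+b=10$ and $x=32$, and (\ref{eq:main}) yields
$$\langle\Theta t,t\rangle\leq-14-\varepsilon\leq-13$$
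for every unit vector $t\in\prim(a,b)$. Now $\Theta$ acts on the $S_6$-module
$\prim(a,b)$ as the sum of all transpositions. This sum acts by $-15$ on the
sign representation, and by a scalar $\geq-9$ on every other irreducible
representation (see the beginning of Section~\ref{sec:symmetry}). So only the
sign representation occurs.

(ii) Here $x=32$ and $\varepsilon=1$. The operator $R_P$ commutes with
$\Pi_{\pm P}$ and acts on its image by $\exp(\pm\pi i\delta/4)=1$. Therefore
$\Pi_{\pm P}t=0$ for a skew unit vector $t$, and (\ref{eq:main}) gives
$$\langle\Omega t,t\rangle=1024+64(1-15)=128.$$
By Lemma~\ref{lemma:omega} the tensor $t$ is primitive.
\end{proof}

\begin{proposition}\label{prop:exist}
Both $\prim(5,5)$ and $\prim(9,1)$ have dimension $28$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:skew} these are the spaces of skew tensors in $T(5,5)$
and $T(9,1)$. The latter two $\Gamma$-modules are isomorphic by
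Lemma~\ref{lemma:clifford} (ii), so we need only treat
$T(5,5)\cong{\mathrm{End}}(V)^{\otimes 5}$. Given
$v=(v_1,\ldots,v_4)\in E^4$, lift $v_j$ to $g_j\in G$ and set
$$e(v)=g_1\otimes g_2\otimes g_3\otimes g_4\otimes(g_1g_2g_3g_4)^{-1}.$$
This tensor does not depend on the lifts, and $\gamma e(v)=e(\gamma v)$ for
$\gamma\in\Gamma$. A tensor product of five elements of $\pauli\cup\{1\}$ is an
eigenvector of $G$, and it is invariant exactly when the classes of the factors
add up to zero in $E$. So the $e(v)$ form a basis of $T(5,5)^G$, which is
therefore the permutation module of $Sp(E)\cong S_6$ on $E^4$.

The multiplicity of the sign representation in this module is the number of
orbits whose stabilizers contain no odd permutation. If $v_1,\ldots,v_4$ do not
span $E$, then they are orthogonal to a non-zero vector, and the transvection
along that vector fixes $v$. On the ordered bases of $E$ the action is free. So
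the multiplicity is $15\cdot 14\cdot 12\cdot 8/720=28$.
\end{proof}

\begin{remark} {\rm (i) Up to scalars, $\Gamma$ is the two-qubit Clifford group,
and Lemma~\ref{lemma:clifford} (i) is well known, see for example \cite{nrs}.
Isomorphisms between tensor powers of a Clifford representation and of its dual
are studied in \cite{mg}. Orbits of the symplectic group on tuples of vectors
are used in \cite{zhu} to count Clifford invariant tensors.

(ii) The proof gives explicit primitive tensors, namely
$\sum_{w\in S_6}\sgn(w)e(wv)$ for any basis $v$ of $E$. This construction does
not extend to three or more qubits, because $Sp(2n,\mf_2)$ has no non-trivial
linear character for $n\geq 3$.}
\end{remark}

\section{Symmetry types}\label{sec:symmetry}

The space $\prim(a,b)$ is also stable under the group $S_a\times S_b$ permuting
the tensor factors. Write $[\lambda]$ for the irreducible representation of a
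symmetric group labelled by the partition $\lambda$. We use the following
standard facts, see \cite[Chapter I]{macdonald}. The sum of all transpositions
acts on $[\lambda]$ by the scalar
$$c(\lambda)=\sum_{(j,l)\in\lambda}(l-j),$$
where $(j,l)$ is the box in row $j$ and column $l$. The function $c$ is
increasing with respect to the dominance order. (For $S_6$ its two smallest
values are $c(1^6)=-15$ and $c(2,1^4)=-9$.) By Young's rule, $[\lambda]$
contains a non-zero $S_{\alpha}$-fixed vector if and only if $\lambda$ dominates
the decreasing rearrangement of $\alpha$.

\begin{proposition}\label{prop:casimir}
Let $a+b=10$. The sum $C$ of all transpositions in $S_a\times S_b$ acts on
$\prim(a,b)$ by the scalar $10+(a-b)^2/8$.
\end{proposition}

\begin{proof}
For $P\in\pauli\cup\{1\}$ denote by $D_P$ the action of $P$ on $T(a,b)$ as an
element of the Lie algebra of $GL(V)$. Thus $D_P$ is the sum of ten commuting
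involutions, the $j$th of which acts on the $j$th factor, as $P$ if this factor
is $V$ and as $-P^{T}$ if it is $V^*$. In particular $D_1=a-b$.

Take $t\in\prim(a,b)$ and $P\in\pauli$. The operator $D_P$ is diagonalizable
with integer eigenvalues between $-10$ and $10$, and $R_P$ acts on $T(a,b)$ as
$\exp(\pi iD_P/4)$. Since $t$ is skew, it is a sum of eigenvectors of $D_P$
with eigenvalues congruent to $4$ modulo $8$. These eigenvalues are $\pm 4$, so
$D_P^2t=16t$. Consequently
\begin{equation}\label{eq:cas1}
\sum_{P\in\pauli\cup\{1\}}D_P^2\,t=\bigl(240+(a-b)^2\bigr)t.
\end{equation}
On the other hand, the $P/2$ with $P\in\pauli\cup\{1\}$ form an orthonormal
basis for the trace form. Hence $\sum P\otimes P$ is $4$ times the flip of
$V\otimes V$, and $\sum P^T\otimes P^T$ is $4$ times the flip of
$V^*\otimes V^*$. As $Z$ acts trivially on $V\otimes V^*$, the operator
$\sum P\otimes P^T$ is $16$ times the projection onto $(V\otimes V^*)^G$.
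Expanding the squares we get
\begin{equation}\label{eq:cas2}
\sum_{P\in\pauli\cup\{1\}}D_P^2=160+8C-32\sum_{j\leq a<l}\pi_{\{j,l\}}.
\end{equation}
The last sum annihilates the primitive tensor $t$. The statement follows by
comparing (\ref{eq:cas1}) with (\ref{eq:cas2}).
\end{proof}

\begin{corollary}\label{cor:types}
\begin{itemize}
\item[(i)] For $a+b=10$, no non-zero element of $\prim(a,b)$ is fixed by the
stabilizer in $S_a\times S_b$ of one of the ten positions.
\item[(ii)] All irreducible $S_9$-submodules of $\prim(9,1)$ are isomorphic to
$[7,1,1]$.
\item[(iii)] The $S_5\times S_5$-module $\prim(5,5)$ contains
$[4,1]\otimes[4,1]$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The only irreducible representations of $S_a\times S_b$ that can have a
non-zero vector fixed by such a stabilizer are $[a]\otimes[b]$,
$[a-1,1]\otimes[b]$ and $[a]\otimes[b-1,1]$. On each of them $C$ acts by a
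scalar not smaller than
$$\binom a2+\binom b2-\max\{a,b\}.$$
By Proposition~\ref{prop:skew} we may assume that $|a-b|$ is $0$, $4$ or $8$.
This lower bound is then $15$, $17$ or $27$, while the scalar in
Proposition~\ref{prop:casimir} is $10$, $12$ or $18$, respectively.

(ii) A constituent $[\lambda]$ satisfies $c(\lambda)=18$. The values of $c$ at
$(9)$, $(8,1)$, $(7,2)$, $(7,1,1)$ are $36$, $27$, $20$, $18$. The remaining
partitions of $9$ are dominated by $(6,3)$, and $c(6,3)=15$.

(iii) The values of $c$ at $(5)$, $(4,1)$, $(3,2)$, $(3,1,1)$ are
$10$, $5$, $2$, $0$, and $c$ is negative at the other partitions of $5$. Since
$C$ acts by $10$, the possible constituents are $[4,1]\otimes[4,1]$ and the two
six-dimensional modules $[5]\otimes[3,1,1]$ and $[3,1,1]\otimes[5]$. The first
one must occur, because $\dim\prim(5,5)=28$ is not divisible by $6$.
\end{proof}

\section{The Noether number and the coinvariants}\label{sec:results}

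We need two direct computations. Denote by $x_{00},x_{01},x_{10},x_{11}$ the
standard basis of $V=\mc^2\otimes\mc^2$, so $S(V)$ is the polynomial ring in
these variables.

\begin{lemma}\label{lemma:seven}
The Hilbert ideal $I(V)$ contains $S(V)_8$.
\end{lemma}

\begin{proof}
The group $G$ acts on $S(V)_4$ and $S(V)_8$ through $E$. These spaces have
dimensions $35$ and $165$. Each $P\in\pauli$ has traces $3$ and $5$ on them,
the coefficients of $q^4$ and $q^8$ in $(1-q^2)^{-2}$. So the space $F$ of
invariant quartics has dimension $(35+15\cdot 3)/16=5$, and each non-trivial
character of $E$ occurs in $S(V)_8$ with multiplicity $(165-5)/16=10$.

The invariants in $S(V)_8$ belong to $I(V)$. The group $\Gamma$ preserves $I(V)$
and permutes the non-trivial characters of $E$ transitively. So it suffices to
find one non-trivial character that occurs ten times in $I(V)_8$. The quartics
$$u=x_{00}^4+x_{01}^4-x_{10}^4-x_{11}^4,\qquad
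u'=x_{00}^2x_{01}^2-x_{10}^2x_{11}^2$$
change sign under $\sigma_1\otimes\sigma_0$ and are fixed by
$\sigma_3\otimes\sigma_0$, $\sigma_0\otimes\sigma_1$ and
$\sigma_0\otimes\sigma_3$. Hence they belong to the same non-trivial character.
Suppose that $fu=f'u'$ with $f,f'\in F$. The polynomial $u$ is irreducible and
does not divide $u'$, so $f'$ is a scalar multiple of $u$. As $u$ is not
invariant, $f'=0$ and $f=0$. Thus $Fu+Fu'$ has dimension $10$.
\end{proof}

\begin{lemma}\label{lemma:nine}
There is a multiplicity free $G$-module $M$ with $\beta(G,M)\geq 9$.
\end{lemma}

\begin{proof}
The elements $i\sigma_1\otimes\sigma_0$ and $i\sigma_3\otimes\sigma_0$ generate
a normal subgroup $H$ of $G$, isomorphic to the quaternion group. Set
$\varphi(x,y)=xy(x^4-y^4)$. Then $\varphi(x_{00},x_{10})$ is an indecomposable
element of $\mc[x_{00},x_{10}]^H$, since this algebra is zero in degree $2$ and
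in all odd degrees.

The classes of $i$, $i\sigma_0\otimes\sigma_1$ and $i\sigma_0\otimes\sigma_3$
form a basis of $G/H\cong\mf_2^3$, and each of them changes the sign of the
$H$-invariant
$$f=\varphi(x_{00},x_{10})+\varphi(x_{01},x_{11}).$$
Let $\chi_1,\chi_2,\chi_3$ be the dual basis of characters, let $G$ act on
$\mc z_j$ by $\chi_j$, and put $M=V\oplus\mc z_1\oplus\mc z_2\oplus\mc z_3$.
Then $fz_1z_2z_3$ is a $G$-invariant of degree $9$. Suppose it is a sum of
products of two non-constant multihomogeneous invariants, each product having
multidegree $(6,1,1,1)$. No non-empty squarefree monomial in the $z_j$ is
invariant, so every factor has positive degree in the variables from $V$. The
$H$-equivariant substitution $x_{01},x_{11}\mapsto 0$, $z_j\mapsto 1$ then shows
that $\varphi(x_{00},x_{10})$ is decomposable, a contradiction.
\end{proof}

\begin{theorem}\label{thm:noether}
The Pauli group $G$ of order $64$ has Noether number $\beta(G)=10$, and this
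value is attained on $V^2\oplus(V^*)^2$. The maximum of $\beta(G,M)$ over the
multiplicity free $G$-modules $M$ is $9$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:nolinear} and \ref{prop:skew}, a tensor product of
$11$ irreducible modules contains no non-zero primitive tensor. So
Proposition~\ref{prop:dictionary} (ii) gives
\begin{equation}\label{eq:nine}
b(G,W)\leq 9\quad\mbox{ for all }W,
\end{equation}
and $\beta(G)\leq 10$ by (\ref{eq:betab}). By Corollary~\ref{cor:types} (iii),
$\prim(5,5)$ contains a non-zero tensor fixed by $S_4\times S_4$. Hence by
Proposition~\ref{prop:dictionary} (i) there is an indecomposable invariant of
multidegree $(4,1,4,1)$ in $S(V^2\oplus(V^*)^2)$. This proves the first
statement.

Let $M$ be multiplicity free, and suppose that
$S(M)_{\alpha}\not\subseteq I(M)$ for some $\alpha$ of total degree $9$. Then
there is a non-zero $S_{\alpha}$-fixed primitive tensor in
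$T^{\alpha}\otimes U$ for some irreducible $U$. By
Proposition~\ref{prop:nolinear} we have $T^{\alpha}\otimes U=T(a,b)$ with
$a+b=10$, after reordering the factors. Since $V$ and $V^*$ occur at most once
in $M$, the group $S_{\alpha}$ is the whole stabilizer in $S_a\times S_b$ of the
position of $U$. This contradicts Corollary~\ref{cor:types} (i). Therefore
$b(G,M)\leq 8$, and $\beta(G,M)\leq 9$ by (\ref{eq:betab}). Equality holds for
the module in Lemma~\ref{lemma:nine}.
\end{proof}

\begin{theorem}\label{thm:coinv}
We have $b(G,V)=7$, $b(G,V^2)=8$, and $b(G,V^m)=9$ for all $m\geq 3$.
\end{theorem}

\begin{proof}
Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ have total degree $9$. The space
$V^{\otimes 9}\otimes U$, with $U$ irreducible, has non-zero invariants only for
$U=V^*$, as the action of $i$ shows. By
Proposition~\ref{prop:dictionary} (ii), we have
$S(V^m)_{\alpha}\not\subseteq I(V^m)$ if and only if $\prim(9,1)$ contains a
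non-zero $S_{\alpha}$-fixed tensor. By Proposition~\ref{prop:exist},
Corollary~\ref{cor:types} (ii) and Young's rule, this happens exactly when
$(7,1,1)$ dominates the decreasing rearrangement of $\alpha$.

This is impossible for $m=2$, so $b(G,V^2)\leq 8$. For $m=3$ we get a monomial
of multidegree $(7,1,1)$ outside $I(V^3)$. Its divisors of multidegrees
$(7,1,0)$ and $(7,0,0)$ lie outside $I(V^2)$ and $I(V)$, respectively. For
$m>3$ take $\alpha=(7,1,1,0,\ldots,0)$. This proves all the lower bounds. The
remaining upper bounds are Lemma~\ref{lemma:seven} and (\ref{eq:nine}).
\end{proof}

\begin{corollary}\label{cor:gap}
For every $s\geq 1$ there is a finite group $G_s$ with a module $W_s$ such that
$$b(G_s,W_s)=7s,\qquad b(G_s,W_s^2)=8s,\qquad b(G_s,W_s^3)=9s.$$
In particular, the difference between the two sides of (\ref{eq:ks}) is
unbounded already for $m=2$.
\end{corollary}

\begin{proof}
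Let $G_s=G\times\cdots\times G$ act factorwise on the direct sum $W_s$ of $s$
copies of $V$. The coinvariant algebra of $W_s^m$ is the $s$th tensor power of
$S(V^m)/I(V^m)$.
\end{proof}

\begin{remark}\label{rem:earlier} {\rm (i) By \cite[Theorem 4.2]{cds}, the
Noether number is attained on a multiplicity free module for abelian groups,
for groups with a cyclic subgroup of index two, and for groups of order less
than $32$. The last class includes the Pauli group of order $16$, whose Noether
number is $7$ by \cite[Example 5.4]{cdg}. We do not know whether $64$ is the
smallest order of a counterexample, nor whether the gap in
Theorem~\ref{thm:noether} can exceed $1$ for other groups.

(ii) For the permutation representation of $S_n$ and $m=2$, the equality
(\ref{eq:ks}) is a result of Garsia and Wallach, published in \cite{haiman}.
Domokos \cite[Lemma 3.1]{domokos} proved it for all $m$ for the natural
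representation of the wreath product $C_q\wr S_n$. Kohls and Sezer
\cite[Section 4]{kohls-sezer} proved it whenever the lexicographic initial ideal
of the Hilbert ideal is generated by powers of the variables (with exponents
below the characteristic, if that is positive). These proofs use the fact that
the polarizations of a power of a variable are again monomials, up to scalars.
Note that \cite{kohls-sezer} works with $S(W^*)$ in place of $S(W)$, which does
not affect the problem.

(iii) Lemma~\ref{lemma:nine} follows the method of \cite[Theorem 4.3]{cd-index}
for extending an indecomposable invariant from a normal subgroup with abelian
quotient.}
\end{remark}

\section{Other base fields}\label{sec:fields}

Let $K$ be a field of characteristic different from $2$ that contains a square
root of $-1$. The $34$ irreducible $G$-modules are defined over
$\mz[i,\frac 12]$, and base change to $K$ gives the complete list of irreducible
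modules over $K$. We keep the same notation for them.

\begin{proposition}\label{prop:fields}
\begin{itemize}
\item[(i)] Over $K$ we have $b(G,V)=7$, $b(G,V^2)\geq 8$ and
$b(G,V^3)\geq 9$. So (\ref{eq:ks}) fails in every odd characteristic.
\item[(ii)] Theorems~\ref{thm:noether} and \ref{thm:coinv} hold over $K$ if its
characteristic is zero or sufficiently large.
\end{itemize}
\end{proposition}

\begin{proof}
The projections onto the isotypic components are defined over
$\mz[i,\frac 12]$, so their ranks in each multidegree are the same over $K$ as
over $\mc$. In a given multidegree, the Hilbert ideal and the space of
decomposable invariants are the images of linear maps composed of averaging and
multiplication. These maps are also defined over $\mz[i,\frac 12]$. The rank of
such a map over $K$ is at most its rank over $\mc$, with equality in
characteristic zero and in all but finitely many positive characteristics. Hence
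all our lower bounds on $b$ and $\beta$ remain valid over $K$.

(i) The proof of Lemma~\ref{lemma:seven} works over $K$, with the matrices
$1+iP$ in place of the $R_P$. Indeed, the multiplicities are unchanged, and the
surface $u=0$ is smooth, so $u$ is still irreducible.

(ii) The remaining upper bounds follow from $b(G,V^2)\leq 8$, from
$b(G,M)\leq 8$ for the finitely many multiplicity free modules $M$, and from
(\ref{eq:nine}). For (\ref{eq:nine}) it is enough to consider the multilinear
component of a direct sum of ten irreducible modules, since any component of
total degree ten is the image of such a component under an equivariant
substitution. So only finitely many rank conditions are involved.
\end{proof}

\end{document}
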